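\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cnf}{\operatorname{Conf}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\ii}{\mathrm{i}}

\title{Homotopy string links, the $\kappa$-invariant, and a degree count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen, Komendarczyk, Koytcheff and Shonkwiler showed that an $n$-component string link is determined up to link homotopy by the map which it induces from the $n$-cube to a configuration space. We give a short proof which does not use Koschorke's theorem on Borromean links, or any algebraic structure on the space of maps. Its main step recovers the Magnus coefficients of a strand as degrees of Gauss maps.
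\end{abstract}

\maketitle

\section{Introduction}

Koschorke's $\kappa$-invariant \cite{Ko97} records how $n$ points, one on each component of a link, move in space: it is the homotopy class of the resulting map from the $n$-torus to the configuration space of $\R^3$. Cohen, Komendarczyk, Koytcheff and Shonkwiler \cite{CKKS} introduced a version $\check\kappa$ for string links, and their main theorem states that $\check\kappa$ is a complete invariant of link homotopy.

Their proof has three ingredients besides the group of homotopy string links. First, an action of the little intervals operad makes the target of $\check\kappa$ a monoid, which reduces the problem to Borromean string links. Second, closure is injective on these, by the Markov-type theorem of Habegger and Lin \cite{HL}. Finally, $\kappa$ is injective on Borromean links. This last result carries the difficulty. Koschorke \cite{Ko97} proved it by framed cobordism, and Cohen, Komendarczyk and Shonkwiler \cite{CKS} by way of Fox's torus homotopy groups and the homotopy Lie algebra of the configuration space. Related later work includes Jin's detection of Milnor invariants in the embedding tower \cite{Jin}, which allows several points on each strand.

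In this paper we prove the theorem without these three ingredients. A single gluing formula reduces it to the claim that a string link is trivial if $\kappa$ is trivial on its closure. By induction only the last strand matters, and that strand is a word in a free group. We view it as a loop in a space of maps. A fibration with a section shows that the loop is contractible, and a degree count then shows that the word has no nonzero Magnus coefficients with distinct indices. Beyond textbook topology, we quote only Habegger and Lin's exact sequence, which \cite{CKKS} also uses, and the Fadell--Neuwirth fibration.

Several of the ideas have earlier sources. Multiplying by an inverse and inducting on the strands is the strategy of \cite{CKKS}. The use of the Fadell--Neuwirth fibration to study $\kappa$ is due to Koschorke \cite{Ko97}. Loops in spaces of maps of a torus appear in this context in \cite{DGKMSV,CKS}, and the relation of such loops to reduced free groups goes back to Cohen \cite{Cohen}. Counts of ordered intersections were used for Hopf invariants by Koschorke and Sanderson \cite{KS}, and for Milnor invariants by Hain \cite{Hain}; see \cite{Gadish,FGKSW} for recent accounts. Melikhov \cite{Melikhov} has a different degree formula for the triple invariant. What we add is the gluing formula \eqref{eq:glue} and the observation that the degree of the map \eqref{eq:G} does all the remaining work.

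Section~\ref{sec:kappa} contains the definitions and the statement of the theorem. In Section~\ref{sec:closure} we pass from $\check\kappa$ to $\kappa$, and in Section~\ref{sec:algebra} we recall the algebra we need. The proof is in Section~\ref{sec:proof}. The appendix proves the one classical fact about reduced free groups that we use.

\section{The invariants \texorpdfstring{$\kappa$ and $\check\kappa$}{kappa and kappa-check}}\label{sec:kappa}

Write $\Cnf(Z,n)$ for the space of $n$-tuples of distinct points of $Z$, and put $\Cnf(n)=\Cnf(\R^3,n)$. Let $I=[0,1]$, $S^1=\R/\Z$ and $\T^n=(S^1)^n$. A \emph{link map} $L=(L_1,\dots,L_n)$ consists of $n$ loops in $\R^3$ with disjoint images. The invariant $\kappa(L)$ is the free homotopy class of
\[
K_L\colon\T^n\longrightarrow\Cnf(n),\qquad K_L(t)=(L_1(t_1),\dots,L_n(t_n)).
\]
We call $\kappa(L)$ \emph{trivial} if $K_L$ is homotopic to a constant map.

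Fix distinct interior points $a_1,\dots,a_n$ of the unit disk $D^2$, and let $\C=D^2\times I$. A \emph{string link} $\sigma$ consists of paths $\sigma_1,\dots,\sigma_n\colon I\to\C$ with disjoint images, where $\sigma_i$ runs from $(a_i,0)$ to $(a_i,1)$ and otherwise lies in the interior of $\C$. The set of string links up to homotopy through string links, or \emph{link homotopy}, is denoted $\HH(n)$.\footnote{In \cite{CKKS} the strands are smooth immersions meeting the end disks orthogonally. By smoothing and general position, this gives the same set $\HH(n)$.}

Following \cite{CKKS}, let $\map_{\mathbf a}(I^n,\Cnf(\C,n))$ be the space of continuous maps $f=(f_1,\dots,f_n)\colon I^n\to\Cnf(\C,n)$ which take interior points to interior points and satisfy
\begin{equation}\label{eq:ends}
f_i(t)=(a_i,t_i)\qquad\text{whenever } t_i\in\{0,1\}.
\end{equation}
Let $\M(n)$ be its set of path components. A string link $\sigma$ gives the element $K_\sigma(t)=(\sigma_1(t_1),\dots,\sigma_n(t_n))$ of this space, and we set $\check\kappa(\sigma)=[K_\sigma]\in\M(n)$.

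\begin{mthm}[\cite{CKKS}]
For every $n$, the map $\check\kappa\colon\HH(n)\to\M(n)$ is injective.
\end{mthm}

\section{Transition from string links to closed links}\label{sec:closure}

Choose orthogonal coordinates $(x,y)$ on $D^2$ in which the points $a_j=(x_j,y_j)$ have distinct first coordinates and distinct second coordinates. Identify $\R^3$ with $\mathbb C\times\R$, and wrap $\C$ once around the vertical axis by
\[
b(x,y,t)=\bigl((x+2)e^{2\pi\ii t},\,y\bigr).
\]
This map identifies the two end disks and is otherwise injective. The \emph{closure} of $\sigma$ is the link map $\widehat\sigma=(b\sigma_1,\dots,b\sigma_n)$, and $\kappa(\widehat\sigma)$ depends only on the class of $\sigma$ in $\HH(n)$. The closure of the trivial string link $\mathbf 1$ consists of the horizontal circles
\[
U_j(t)=b(a_j,t).
\]
They lie at different heights, so shrinking each to its center shows that $\kappa(\widehat{\mathbf 1})$ is trivial.

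Let $l,u\colon\C\to\C$ compress the cylinder linearly onto its lower and upper halves. The product $\sigma*\rho$ of string links has $i$th strand $l\sigma_i(2t)$ for $t\le\frac12$ and $u\rho_i(2t-1)$ for $t\ge\frac12$.

\begin{lem}\label{lem:glue}
If $\check\kappa(\sigma)=\check\kappa(\tau)$, then $\kappa(\widehat{\sigma*\rho})=\kappa(\widehat{\tau*\rho})$ for every string link $\rho$.
\end{lem}

\begin{proof}
Let $\phi(t)=\min(2t,2-2t)$, which folds the circle onto $I$. For $f\in\map_{\mathbf a}(I^n,\Cnf(\C,n))$ define $\hat f=(\hat f_1,\dots,\hat f_n)$ by
\begin{equation}\label{eq:glue}
\hat f_i(t)=\begin{cases}
b\,l\,f_i\bigl(\phi(t_1),\dots,\phi(t_n)\bigr), & 0\le t_i\le\frac12,\\[2pt]
b\,u\,\rho_i(2t_i-1), & \frac12\le t_i\le1.
\end{cases}
\end{equation}
By \eqref{eq:ends} the two formulas agree at $t_i=\frac12$ and at $t_i=0\sim1$, so $\hat f_i$ is continuous on $\T^n$.

Let $i\ne j$. If one line of \eqref{eq:glue} applies to both $t_i$ and $t_j$, then $\hat f_i(t)\ne\hat f_j(t)$ because $bl$ and $bu$ are injective. Otherwise, say, $0<t_i<\frac12<t_j<1$, and then $\hat f_i(t)$ lies in $bl(\C)$ while $\hat f_j(t)$ does not. Hence $\hat f$ maps $\T^n$ to $\Cnf(n)$.

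The map $\hat f$ depends continuously on $f$, and for $f=K_\sigma$ it equals $K_{\widehat{\sigma*\rho}}$. A path from $K_\sigma$ to $K_\tau$ therefore gives the required homotopy.
\end{proof}

\begin{rem}
In \cite[Section~3]{CKKS}, only maps satisfying a periodicity condition are closed up, and a path in $\map_{\mathbf a}(I^n,\Cnf(\C,n))$ need not preserve that condition. The fold $\phi$ makes periodicity unnecessary.
\end{rem}

\section{Algebraic background}\label{sec:algebra}

Let $n\ge2$ and $m=n-1$. For $j\le m$ let $R_j=\{(x_j,y)\in D^2: y>y_j\}$ be the segment above $a_j$. These segments are disjoint and miss $a_n$. The group
\[
F(m)=\pi_1(D^2\setminus\{a_1,\dots,a_m\},a_n)
\]
is free on meridians $g_1,\dots,g_m$, where $g_j$ is a smooth interior loop which crosses $R_j$ once, transversally and from left to right, and misses the other segments. We regard a word
\begin{equation}\label{eq:word}
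w=g_{i_1}^{\epsilon_1}\cdots g_{i_N}^{\epsilon_N},\qquad\epsilon_p=\pm1,
\end{equation}
as the corresponding concatenation of loops. Let $\sigma_w$ be the string link whose first $m$ strands are $t\mapsto(a_j,t)$ and whose last strand is $t\mapsto(w(t),t)$.

The \emph{reduced free group} $RF(m)$ is the quotient of $F(m)$ in which each $g_j$ commutes with all its conjugates.

\begin{thm}[Habegger--Lin {\cite[Lemma~1.8]{HL}}]\label{thm:HL}
The product $*$ makes $\HH(n)$ a group. The map $w\mapsto\sigma_w$ induces an isomorphism from $RF(m)$ onto the kernel of the homomorphism $\delta\colon\HH(n)\to\HH(m)$ which deletes the last strand.
\end{thm}

For a nonempty sequence $J=(j_1,\dots,j_k)$ of \emph{distinct} indices in $\{1,\dots,m\}$, the \emph{Magnus coefficient} of the word \eqref{eq:word} is the signed number of occurrences of $J$ as a subsequence:
\begin{equation}\label{eq:mu}
\mu_J(w)=\sum_{\substack{p_1<\dots<p_k\\ (i_{p_1},\dots,i_{p_k})=J}}\epsilon_{p_1}\cdots\epsilon_{p_k}.
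\end{equation}
The following classical fact is reproved in Appendix~\ref{app}.

\begin{lem}[Milnor \cite{Milnor}]\label{lem:magnus}
If $\mu_J(w)=0$ for all $J$, then $w=1$ in $RF(m)$.
\end{lem}

\section{Proof of the Main Theorem}\label{sec:proof}

The closure of $\sigma_w$ consists of the circles $U=(U_1,\dots,U_m)$ and the loop $\gamma_w(s)=b(w(s),s)$, based at $o=b(a_n,0)$. Consider the space of continuous maps
\[
Y=\{h\colon\T^m\to\R^3\ \mid\ h(t)\ne U_j(t_j)\text{ for all }t\in\T^m\text{ and }j\le m\}.
\]
The constant maps in $Y$ form a copy $Y_0$ of the complement of $U$ in $\R^3$, which is path-connected. In particular $\gamma_w$ is a loop in $Y$. Let $v=(0,1)\in\mathbb C\times\R$ be the upward unit vector.

\begin{lem}\label{lem:fiber}
If $\kappa(\widehat{\sigma_w})$ is trivial, then $\gamma_w$ is trivial in $\pi_1(Y,o)$.
\end{lem}

\begin{proof}
The map $\Cnf(n)\to\Cnf(m)$ which forgets the last point is a fiber bundle \cite{FN}, and it has the section $q\mapsto\bigl(q,(1+\max_j|q_j|)v\bigr)$. So
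\[
E=\map(\T^m,\Cnf(n))\longrightarrow B=\map(\T^m,\Cnf(m))
\]
is a Serre fibration with a section. Its fiber over $K_U$ is $Y$, and the section takes $K_U$ into $Y_0$ because each $|U_j(t)|$ is constant. At that basepoint $\pi_2(E)\to\pi_2(B)$ is onto, so $\pi_1(Y)\to\pi_1(E)$ is injective by the long exact sequence. As $Y_0$ is path-connected, the same holds at $o$.

The map $K_{\widehat{\sigma_w}}\colon\T^m\times S^1\to\Cnf(n)$, read as a loop in $E$, is exactly $\gamma_w$. By hypothesis this loop is freely contractible in $E$. It is therefore trivial in $\pi_1(E,o)$, and hence in $\pi_1(Y,o)$.
\end{proof}

\begin{lem}\label{lem:degree}
If $\gamma_w$ is trivial in $\pi_1(Y,o)$, then $\mu_J(w)=0$ for all $J$.
\end{lem}

\begin{proof}
Fix $J=(j_1,\dots,j_k)$. Let $\T^J\subset\T^m$ be the $k$-torus on which the coordinates outside $J$ vanish, and let $\Delta=\{0\le s_1\le\dots\le s_k\le1\}$. Write a loop $\eta$ in $Y$ based at $o$ as $\eta(s,t)$, with $s\in I$ and $t\in\T^m$. Define a map between $2k$-manifolds by
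\begin{equation}\label{eq:G}
G_\eta\colon\T^J\times\Delta\longrightarrow(S^2)^k,\qquad
G_\eta(t,s)=\left(\frac{\eta(s_r,t)-U_{j_r}(t_{j_r})}{|\eta(s_r,t)-U_{j_r}(t_{j_r})|}\right)_{r=1}^k .
\end{equation}
Orient the source by $dt_{j_1}\,ds_1\cdots dt_{j_k}\,ds_k$, and $S^2$ by projecting to $\mathbb C$ near $v$.

The walls $W_j=\{U_j(t)+\lambda v: t\in S^1,\ \lambda>0\}$ above the circles are pairwise disjoint and miss $o$, since $x_1,\dots,x_n$ are distinct. If $G_\eta(t,s)$ equals $\mathbf v=(v,\dots,v)$, then $\eta(s_r,t)\in W_{j_r}$ for every $r$, which forces $0<s_1<\dots<s_k<1$. Thus for every $\eta$, the image of the boundary of $\T^J\times\Delta$ misses $\mathbf v$. It follows that the degree $d(\eta)$ of $G_\eta$ at $\mathbf v$ is defined and depends only on the class of $\eta$ in $\pi_1(Y,o)$. For the constant loop, $\mathbf v$ has no preimage and the degree is $0$. It remains to show that $d(\gamma_w)=\mu_J(w)$.

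Since $\gamma_w(s)$ does not depend on $t$, the map $G_{\gamma_w}$ is the restriction to $\T^J\times\Delta$ of the product $\Gamma_{j_1}\times\dots\times\Gamma_{j_k}$ of the ordinary Gauss maps
\[
\Gamma_j(t,s)=\frac{\gamma_w(s)-U_j(t)}{|\gamma_w(s)-U_j(t)|},\qquad t\in S^1,\ s\in I.
\]
Write $w(s)=(x(s),y(s))$. This loop meets the segments at times $c_1<\dots<c_N$; at time $c_p$ it crosses $R_{i_p}$, and $x'(c_p)$ has sign $\epsilon_p$. So $\Gamma_j^{-1}(v)$ consists of the points $(c_p,c_p)$ with $i_p=j$. The horizontal part of $\Gamma_j$ is a positive multiple of $(x(s)+2)e^{2\pi\ii s}-(x_j+2)e^{2\pi\ii t}$. At $(c_p,c_p)$ this function vanishes and has differential
\[
e^{2\pi\ii c_p}\bigl(x'(c_p)\,ds+2\pi\ii(x_j+2)(ds-dt)\bigr),
\]
whose determinant in the coordinates $(t,s)$ is $2\pi(x_j+2)x'(c_p)$. Hence $\Gamma_j$ has local degree $\epsilon_p$ there.

Consequently the points of $G_{\gamma_w}^{-1}(\mathbf v)$ correspond to the sequences $p_1<\dots<p_k$ with $(i_{p_1},\dots,i_{p_k})=J$, and have local degrees $\epsilon_{p_1}\cdots\epsilon_{p_k}$. Their sum is \eqref{eq:mu}.
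\end{proof}

\begin{prop}\label{prop:trivial}
If $\kappa(\widehat\sigma)$ is trivial, then $\sigma=\mathbf 1$ in $\HH(n)$.
\end{prop}

\begin{proof}
We induct on $n$. The set $\HH(1)$ has one element, because $\C$ is convex. Let $n\ge2$. Restricting a null-homotopy of $K_{\widehat\sigma}$ to $t_n=0$ and forgetting the last point shows that $\kappa(\widehat{\delta\sigma})$ is trivial, so $\delta\sigma=\mathbf 1$ by induction. By Theorem~\ref{thm:HL}, $\sigma=\sigma_w$ in $\HH(n)$ for some word $w$. All $\mu_J(w)$ vanish by Lemmas~\ref{lem:fiber} and~\ref{lem:degree}. So $w=1$ in $RF(m)$ by Lemma~\ref{lem:magnus}, and $\sigma=\mathbf 1$ by Theorem~\ref{thm:HL}.
\end{proof}

Now suppose that $\check\kappa(\sigma)=\check\kappa(\tau)$, and let $\rho$ represent the inverse of $\tau$ in $\HH(n)$. By Lemma~\ref{lem:glue},
\[
\kappa(\widehat{\sigma*\rho})=\kappa(\widehat{\tau*\rho})=\kappa(\widehat{\mathbf 1}),
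\]
which is trivial. Proposition~\ref{prop:trivial} gives $\sigma*\rho=\mathbf 1$, that is, $\sigma=\tau$ in $\HH(n)$. This proves the Main Theorem.\hfill$\Box$

\appendix
\section{About the Magnus coefficients}\label{app}

For completeness we prove Lemma~\ref{lem:magnus}, along the lines of \cite{Milnor}. Let $A$ be the ring of integer polynomials in noncommuting variables $X_1,\dots,X_m$, modulo the monomials with a repeated variable. Sending $g_j^{\pm1}$ to $1\pm X_j$ defines a homomorphism $M\colon F(m)\to A^\times$, and expanding the product gives
\[
M(w)=1+\sum_J\mu_J(w)X_J,\qquad X_J=X_{j_1}\cdots X_{j_k}.
\]
Each ideal $(X_j)$ has square zero, so $M$ factors through $RF(m)$. We show by induction on $m$ that $M(w)=1$ implies $w=1$ in $RF(m)$, the case $m=0$ being empty.

The normal closure $N_j$ of $g_j$ in $RF(m)$ is abelian, and $RF(m)/N_m=RF(m-1)$. Setting $X_m=0$ and applying the inductive hypothesis gives $w\in N_m$. Write $N_m$ additively. Under conjugation it is a module over $\Z[F(m-1)]$ generated by $g_m$. For $j<m$, the operator $\xi_j=g_j-1$ sends $z$ to the commutator $g_jzg_j^{-1}z^{-1}$. So it maps $N_m$ into the submodule $N_j\cap N_m$, and it annihilates that submodule. Hence every product of the $\xi_j$ with a repeated index is zero, and $g_j^{\pm1}$ acts as $1\pm\xi_j$. Therefore
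\[
w=\sum_J e_J\,\xi_{j_1}\cdots\xi_{j_k}\,g_m,\qquad e_J\in\Z,
\]
where $J$ runs over the possibly empty sequences of distinct indices less than $m$.

For $z\in N_m$ we have $M(z)\in1+(X_m)$. Let $D(z)$ be the sum of the terms of $M(z)$ which end in $X_m$. The function $D$ is additive because $(X_m)^2=0$, and $D(g_m)=X_m$. For $j<m$ we have $D(g_jzg_j^{-1})=(1+X_j)D(z)$, that is, $D(\xi_jz)=X_jD(z)$. Thus $0=D(w)=\sum_Je_JX_JX_m$. All the $e_J$ vanish, and so $w=1$ in $RF(m)$.\hfill$\Box$

\end{document}
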